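\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{notation}[lemma]{Notation}
\numberwithin{equation}{section}

\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Conc}{Con_c}
\DeclareMathOperator{\supp}{supp}
\newcommand{\bv}[2]{\Vert{#1}={#2}\Vert}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\{#1\mid#2\}}
\newcommand{\seq}[1]{\langle#1\rangle}
\newcommand{\jz}{$\langle\vee,0\rangle$}
\newcommand{\jzu}{$\langle\vee,0,1\rangle$}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title[Representations in a fixed similarity type]
{Congruence representations of semilattices in a fixed similarity type}
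\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an algebraic lattice $L$, with countably many compact elements,
such that every algebra $A$ with congruence lattice isomorphic to $L$ has the
following properties:
\begin{enumerate}
\item $A$ has infinitely many basic operations.
\item No subalgebra of $A$ has a compact largest congruence. In particular,
$A$ has no one-element subalgebra.
\end{enumerate}
By (1), countable similarity types represent more lattices than finite ones.
By (2), Lampe's simultaneous representation problem has a negative solution.
Both obstructions vanish in the presence of a unit: we represent all
\jzu-semilattices as semilattices of compact congruences of groupoids,
functorially with respect to embeddings. This answers a question of Gillibert
and Wehrung. The same construction lifts every poset-indexed diagram of
\jzu-semilattices and \jzu-homomorphisms.
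\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

\subsection{Origin of the problem}\label{Su:Origin}
Gr\"atzer and Schmidt \cite{GS} proved that every algebraic lattice is
isomorphic to the congruence lattice $\Con A$ of some algebra $A$. Their
algebras have infinitely many operations, and it was long conjectured that one
binary operation would always do. Freese, Lampe, and Taylor \cite{FLT} refuted
this: the subspace lattice of an infinite-dimensional vector space over an
uncountable field $F$ requires $|F|$ operations. In the other direction, Lampe
\cite{La82} proved that one binary operation suffices if the largest element of
the lattice is compact, and McKenzie \cite{McK} proved that finitely many
operations can always be traded for a binary one and a unary one.

Hence the least number of operations that a lattice requires is either at most
two or infinite, and it can be any uncountable cardinal. These results leave
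one infinite value undecided.
\begin{itemize}
\item[(Q1)] Is the congruence lattice of an algebra with countably many
operations always isomorphic to that of an algebra with finitely many
operations?
\end{itemize}
A second question is the \emph{simultaneous representation problem}, of which
Lampe solved a special case in \cite{La05}.
\begin{itemize}
\item[(Q2)] Given algebraic lattices $L_0$ and $L_1$, with $L_1$ nontrivial,
are there an algebra $A_1$ and a subalgebra $A_0$ of $A_1$ such that
$\Con A_0\cong L_0$ and $\Con A_1\cong L_1$?
\end{itemize}
For trivial $L_0$, this asks whether every algebraic lattice is the congruence
lattice of an algebra with a one-element subalgebra. We refer to \cite{La06}
for a survey of this circle of problems.

We answer both questions in the negative, with a single lattice
(Corollaries~\ref{C:Exact} and~\ref{C:NoArrow}). We know of no earlier
counterexample to either of them. Our method is to study the distances of an
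algebra before its operations.

\begin{definition}\label{D:Dist}
Let $S$ be a \jz-semilattice. An \emph{$S$-valued distance} on a set $X$ is a
symmetric map $\seq{x,y}\mapsto\bv{x}{y}$ from $X\times X$ to $S$ such that
$\bv{x}{x}=0$ and $\bv{x}{z}\leq\bv{x}{y}\vee\bv{y}{z}$, for all $x,y,z\in X$.
Its values are called \emph{Boolean values}. Distinct points may be at
distance~$0$.
\end{definition}

The basic example is $\bv{x}{y}=\Theta(x,y)$, the principal congruence
generated by $\seq{x,y}$ in an algebra $A$, with values in the semilattice
$\Conc A$ of compact congruences. It satisfies a \emph{chain condition}: if
$\bv{x}{y}\leq\alpha\vee\beta$, then $x$ and $y$ are joined by a finite chain
in which every step has Boolean value below $\alpha$ or below $\beta$.

Such distances go back to J\'onsson \cite{Jo}; see also \cite{Pu,RTW}. For our
positive results, we follow Wehrung's paper \cite{We}, which represents every distributive
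semilattice by Boolean values on a poset, subject to the chain condition. Its
key device is \emph{doubling}. Two copies of a lattice are inserted, in series,
into each prime interval. As a result, competing candidates for a new Boolean
value are comparable, and thus their minimum is preserved by homomorphisms of
semilattices. Our positive results come from inserting two copies of
the algebra under construction between pairs of its own generators.

\subsection{Lifting diagrams in a fixed similarity type}\label{Su:Lifting}
For a homomorphism $f\colon A\to B$, the map $\Conc f$ is the
\jz-homomorphism that sends each $\Theta(x,y)$ to $\Theta(f(x),f(y))$. A
\emph{lifting} of a diagram $\vec S$ of semilattices is a diagram $\vec A$ of
algebras, with the same index category, such that $\Conc\circ\vec A$ is
naturally isomorphic to $\vec S$. A \emph{groupoid} is an algebra with a single
binary operation. The closest earlier results are the following.
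\begin{itemize}
\item[(1)] Every \jzu-semilattice is isomorphic to $\Conc G$ for some groupoid
$G$ (Lampe \cite{La82}). This extends to a single unit-preserving arrow
\cite{La05}.
\item[(2)] If the similarity type is allowed to grow along the diagram, then
every diagram of \jz-semilattices indexed by a finite poset has a lifting.
The same holds for arbitrary posets, provided that there is a proper class of
Erd\H{o}s cardinals (Gillibert and Wehrung \cite{GW}).
\item[(3)] Some finite diagram of finite Boolean semilattices has no lifting
in any variety that satisfies a nontrivial congruence identity (T\r{u}ma and
Wehrung \cite{TW}).
\end{itemize}
Gillibert and Wehrung ask in \cite[Section~1.1]{GW} whether the representation
in (1) can be made functorial on the category of \jzu-semilattices with
embeddings. We prove that it can (Corollary~\ref{C:Functor}). We also determine
the small categories over which every diagram of \jzu-semilattices has a
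lifting; they include all posets (Corollary~\ref{C:Categories}). Finally, we
remove the large cardinals from (2) (Corollary~\ref{C:Growing}). By
Corollary~\ref{C:NoArrow}, the growth of the similarity type in (2) cannot be
avoided, even for a single arrow.

\subsection{Basic notation and terminology}\label{Su:Basic}
Algebras are nonempty and finitary, and constants count as operations. We write
$a/\theta$ for the block of $a$ modulo an equivalence relation $\theta$. Tuples
are denoted by $\vec u$, $\vec z$, \dots, and $\vec o$ stands for a tuple
$\seq{o,\dots,o}$ of suitable length.

For a set $Z$ of pairs in an algebra $A$, a \emph{$Z$-step} is a set
$\set{t(a,\vec u),t(b,\vec u)}$, where $\seq{a,b}\in Z$, $t$ is a term, and
$\vec u$ is a tuple from $A$. A \emph{$Z$-chain of length $m$} is a sequence
$z_0,\dots,z_m$ in which each $\set{z_k,z_{k+1}}$ is a $Z$-step. By Mal'cev's
Lemma, two elements are joined by a $Z$-chain if and only if they are identified
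by the congruence generated by $Z$.

\section{Structure of the proof}\label{S:Structure}

\subsection{First obstacle: counting does not help}\label{Su:Counting}
The argument of \cite{FLT} shows that for certain congruence lattices, the
blocks of compact congruences are no larger than the set of all terms. Finite
and countable similarity types both have countably many terms, so this cannot
settle (Q1).

We use another feature of finite types. For any element $o$, the finitely many
pairs $\seq{o,f(o,\dots,o)}$ generate a \emph{compact} congruence, modulo which
$o$ becomes a one-element subalgebra. So it suffices to find a lattice such that
none of the filters above its compact elements is the congruence lattice of an
algebra with a one-element subalgebra.

\subsection{Shortest chains}\label{Su:Shortest}
In the lattices of Section~\ref{S:Diffuse}, which we call \emph{diffuse}, every
compact element lies below the join of two atoms that are otherwise unrelated
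to it. The corresponding chains cannot have only two steps. In a shortest chain
starting at $o$, the second point is then hard to move: a polynomial that sends
it back to $o$ must identify the two ends of the chain (Lemma~\ref{L:Deep}).
This yields polynomials that erase the last step of a Mal'cev chain without
sending its end to $o$ (Lemma~\ref{L:Erase}). A second minimality argument
gives the contradiction (Theorem~\ref{T:NoFix}). The examples are built in
Section~\ref{S:Lkappa}.

\subsection{Doubling and parameters}\label{Su:Doubling}
Sections~\ref{S:Core}--\ref{S:Functor} are independent of the negative results.
There we construct a groupoid $T$ of formal products, with a distance. If
$\bv{a}{b}=\bv{c}{d}$, then identifying $a$ with $b$ should force the
identification of $c$ with $d$. For this we introduce two parameters $p$, $q$
and place the copies $p\cdot T$ and $q\cdot T$ of $T$ in series between $c$ and
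$d$. It is enough to do so when $c$ and $d$ are generators.

The unit of $S$ is needed because the multiplication must not increase
distances in its \emph{left} argument. As in \cite{La82}, we keep the parameters
at distance $1$ from each other. The doubling then leaves two comparable
candidates for each Boolean value (Lemma~\ref{L:Comparable}), which is what
makes the construction functorial.

\section{Diffuse lattices and the term condition}\label{S:Diffuse}

\begin{definition}\label{D:Diffuse}
Let $\eps$ be a compact element of an algebraic lattice $L$. A \emph{tripod
over $\eps$} is a triple $\seq{\beta_0,\beta_1,\beta_2}$ of atoms of $L$ such
that the following hold for all distinct $i,j<3$:
\begin{itemize}
\item[(T1)] $\eps\leq\beta_i\vee\beta_j$.
\item[(T2)] $(\theta\vee\beta_i)\wedge(\eps\vee\beta_j)=\theta$, for every
$\theta\leq\eps$.
\end{itemize}
We say that $L$ is \emph{diffuse} if there is a tripod over each of its compact
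elements.
\end{definition}

A diffuse lattice is nontrivial. Atoms of algebraic lattices are compact, and
(T2) implies that
\begin{equation}\label{Eq:Indep}
(\theta\vee\beta_i)\wedge\eps=\theta\quad\text{for every }\theta\leq\eps;
\qquad\text{in particular, }\beta_i\wedge\eps=0.
\end{equation}

Until the end of Section~\ref{S:Lkappa}, we put $\bv{x}{y}=\Theta(x,y)$. The
next lemma is the term condition argument of \cite{FLT}, applied in all
quotients at once.

\begin{lemma}\label{L:TC}
Let $A$ be an algebra such that $\Con A$ is diffuse. Then
\[
\bv{t(\vec a,\vec u)}{t(\vec b,\vec u)}=\bv{t(\vec a,\vec v)}{t(\vec b,\vec v)},
\]
for every term $t$ and all tuples $\vec a$, $\vec b$, $\vec u$, $\vec v$ from
$A$ of the appropriate lengths.
\end{lemma}

\begin{proof}
Denote the left hand side by $\theta$, and let $\eps$ be the join of all
$\bv{a_k}{b_k}$ and all $\bv{u_k}{v_k}$. Then $\theta\leq\eps$. Pick a tripod
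$\seq{\beta_0,\beta_1,\beta_2}$ over $\eps$. By (T1), we can pass from $\vec u$
to $\vec v$ through finitely many tuples, any two consecutive ones being
congruent modulo $\beta_0$ or modulo $\beta_1$.

Let $\vec w$ and $\vec w'$ be consecutive tuples, congruent modulo $\beta_i$,
and suppose that $\bv{t(\vec a,\vec w)}{t(\vec b,\vec w)}\leq\theta$. Then
$\bv{t(\vec a,\vec w')}{t(\vec b,\vec w')}$ lies below both $\theta\vee\beta_i$
and $\eps$, thus below $\theta$ by \eqref{Eq:Indep}. By induction, the right
hand side lies below $\theta$. The converse inequality is symmetric.
\end{proof}

\section{Algebras with a one-element subalgebra}\label{S:NoFix}

In the next two lemmas, $A$ is an algebra such that $\Con A$ is diffuse and
$\set{o}$ is a subalgebra of $A$. Thus $t(\vec o)=o$ for every term $t$. We also
fix an atom $\beta$ of $\Con A$ such that $o/\beta\neq\set{o}$.

\begin{lemma}\label{L:Deep}
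There are $c\in(o/\beta)\setminus\set{o}$ and $x\in A$ such that
\[
g(x,\vec z)=o\quad\text{implies that}\quad g(c,\vec o)=o,
\]
for every term $g$ and every tuple $\vec z$ from $A$.
\end{lemma}

\begin{proof}
Pick a tripod $\seq{\gamma_0,\gamma_1,\gamma_2}$ over $\beta$. Call a sequence
$o=x_0,x_1,\dots,x_n$ a \emph{path} if $x_n\in(o/\beta)\setminus\set{o}$ and the
pairs $\seq{x_k,x_{k+1}}$ belong alternately to $\gamma_0$ and $\gamma_1$,
starting with either of them. Paths exist, by (T1). Fix one with $n$ as small as
possible, and put $c=x_n$ and $x=x_1$. Write
$\set{\gamma_0,\gamma_1}=\set{\rho,\sigma}$ in such a way that
$\seq{x_k,x_{k+1}}$ belongs to $\rho$ for even $k$ and to $\sigma$ for odd $k$.

Suppose that $n\leq2$. Then $\seq{o,x}\in\rho$ and $\seq{x,c}\in\sigma$, so
$\bv{x}{c}\leq\sigma\wedge(\beta\vee\rho)$, which is $0$ by (T2). Hence
$\bv{o}{c}\leq\rho\wedge\beta=0$, a contradiction. Therefore $n\geq3$.

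Now assume that $g(x,\vec z)=o$. Put $y_k=g(x_k,\vec o)$ and
$y'_k=g(x_k,\vec z)$, for all $k\leq n$. Then $y_0=o=y'_1$. By
Lemma~\ref{L:TC},
\[
\bv{y_2}{y'_2}=\bv{y_1}{y'_1}=\bv{y_1}{y_0}\leq\rho.
\]
Consequently,
\[
o=y'_1\mathrel{\sigma}y'_2\mathrel{\rho}y_2\mathrel{\rho}y_3.
\]
So the sequence $o,y'_2,y_3,\dots,y_n$ has $n-1$ steps, which belong alternately
to $\sigma$ and $\rho$. Its last element $y_n=g(c,\vec o)$ belongs to $o/\beta$.
By the minimality of $n$, this sequence is not a path. Hence $g(c,\vec o)=o$.
\end{proof}

\begin{lemma}\label{L:Erase}
Let $c$ be as in Lemma~\textup{\ref{L:Deep}}. Let $f$ be a term and let $\vec u$
be a tuple such that $f(o,\vec u)\neq o$. Then $A$ has a unary polynomial $h$
such that
\[
h(o)=o\quad\text{and}\quad h(f(o,\vec u))=h(f(c,\vec u))\neq o.
\]
\end{lemma}

\begin{proof}
Let $x$ be as in Lemma~\ref{L:Deep}, and put $y=f(o,\vec u)$. By
Lemma~\ref{L:TC},
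\[
\bv{f(x,\vec o)}{f(x,\vec u)}=\bv{f(o,\vec o)}{f(o,\vec u)}=\bv{o}{y}.
\]
So $o$ is joined to $y$ by a $Z$-chain, where
$Z=\set{\seq{f(x,\vec o),f(x,\vec u)}}$. As $y\neq o$, this chain has a first
nontrivial step. This gives a term $t$ and a tuple $\vec z$ such that
\begin{equation}\label{Eq:ExactlyOne}
\text{exactly one of }t(f(x,\vec o),\vec z)\text{ and }t(f(x,\vec u),\vec z)
\text{ is equal to }o.
\end{equation}
Consider the term $g(\mathsf{x},\vec{\mathsf{u}},\vec{\mathsf{z}})=
t(f(\mathsf{x},\vec{\mathsf{u}}),\vec{\mathsf{z}})$ and the polynomial
$h(v)=t(v,\vec o)$. Of course, $h(o)=o$.

Whichever case occurs in \eqref{Eq:ExactlyOne}, Lemma~\ref{L:Deep} yields
$g(c,\vec o,\vec o)=o=g(o,\vec o,\vec o)$. By Lemma~\ref{L:TC}, it follows that
$g(c,\vec u,\vec o)=g(o,\vec u,\vec o)$, that is, $h(f(c,\vec u))=h(y)$.
Finally, apply Lemma~\ref{L:TC} to the middle block of variables of $g$:
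\[
\bv{o}{h(y)}=\bv{g(o,\vec o,\vec o)}{g(o,\vec u,\vec o)}
=\bv{g(x,\vec o,\vec z)}{g(x,\vec u,\vec z)}.
\]
The right hand side is nonzero by \eqref{Eq:ExactlyOne}, so $h(y)\neq o$.
\end{proof}

\begin{theorem}\label{T:NoFix}
An algebra whose congruence lattice is diffuse has no one-element subalgebra.
\end{theorem}

\begin{proof}
Suppose that $\Con A$ is diffuse and that $\set{o}$ is a subalgebra of $A$. As
$A$ is nontrivial, there is a compact congruence $\lambda$ with
$o/\lambda\neq\set{o}$. Pick a tripod $\seq{\beta_0,\beta_1,\beta_2}$ over
$\lambda$. If $o/\beta_i=o/\beta_j=\set{o}$ with $i\neq j$, then
$o/(\beta_i\vee\beta_j)=\set{o}$, which contradicts (T1). So we may assume that
neither $o/\beta_0$ nor $o/\beta_1$ is a singleton.

For $i<2$, let $c_i$ be the element given by Lemma~\ref{L:Deep} for the atom
$\beta_i$. Then $\beta_i=\Theta(o,c_i)$. Hence the set
$Z=\set{\seq{o,c_0},\seq{o,c_1}}$ generates $\beta_0\vee\beta_1$, which contains
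$\lambda$. Among all $Z$-chains
\[
o=z_0,z_1,\dots,z_m\quad\text{with}\quad z_m\in(o/\lambda)\setminus\set{o},
\]
pick one with $m$ as small as possible. Then $m\geq1$. Write
\[
\set{z_{m-1},z_m}=\set{f(o,\vec u),f(c_i,\vec u)},
\]
for a term $f$, a tuple $\vec u$, and an index $i<2$.

If $f(o,\vec u)=o$, then $\bv{o}{z_m}\leq\beta_i\wedge\lambda=0$, a
contradiction. So Lemma~\ref{L:Erase} applies. It gives a polynomial $h$ such
that $h(o)=o$ and $h(z_{m-1})=h(z_m)\neq o$. Polynomials preserve $\lambda$ and
send $Z$-steps to $Z$-steps. Therefore, $h(z_0),\dots,h(z_{m-1})$ is a $Z$-chain
of length $m-1$ from $o$ to an element of $(o/\lambda)\setminus\set{o}$. This
contradicts the minimality of $m$.
\end{proof}

\section{Lattices that require a prescribed number of operations}
\label{S:Lkappa}

\begin{notation}\label{N:Lkappa}
Let $\kappa$ be an infinite cardinal. Denote by $\Omega_\kappa$ the set of all
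pairs $\seq{F,i}$, where $F$ is a nonempty finite subset of $\kappa$ and $i<3$.
A subset $X$ of $\Omega_\kappa$ is \emph{closed} if, whenever it contains
$\seq{F,i}$ and $\seq{F,j}$ with $i\neq j$, it contains every
$\seq{G,k}\in\Omega_\kappa$ with $G\subseteq F$. We denote by $L_\kappa$ the
lattice of all closed sets. The \emph{support} of $X$ is
$\supp X=\bigcup\setm{F}{\seq{F,i}\in X\text{ for some }i}$.
\end{notation}

The closure rule is finitary, so $L_\kappa$ is an algebraic lattice. A set and
its closure have the same support. Hence the compact elements of $L_\kappa$ are
the finite closed sets. There are $\kappa$ of them, and each has only finitely
many elements below it.

\begin{lemma}\label{L:Filter}
Let $Y\in L_\kappa$ be a join of fewer than $\kappa$ compact elements. Then the
lattice $\setm{X\in L_\kappa}{Y\subseteq X}$ is diffuse.
\end{lemma}

\begin{proof}
A compact element of that lattice has the form $E=Y\vee C$, with $C$ finite and
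closed. The set $\supp E=\supp Y\cup\supp C$ has fewer than $\kappa$ elements.
Pick $\xi\in\kappa\setminus\supp E$ and put $F=\supp C\cup\set{\xi}$. No element
of $E$ has first coordinate $F$. Hence $X\cup\set{\seq{F,i}}$ is closed, for
every closed $X\subseteq E$ and every $i<3$. In particular, the sets
$B_i=Y\cup\set{\seq{F,i}}$ are atoms of our lattice.

Let $i\neq j$. Then $B_i\vee B_j$ contains both $Y$ and $C$, which proves (T1).
For closed $X$ with $Y\subseteq X\subseteq E$, we get
\[
(X\vee B_i)\wedge(E\vee B_j)=
(X\cup\set{\seq{F,i}})\cap(E\cup\set{\seq{F,j}})=X,
\]
which proves (T2).
\end{proof}

We can now state our main negative result.

\begin{theorem}\label{T:Main}
Let $\kappa$ be an infinite cardinal and let $A$ be an algebra such that
$\Con A\cong L_\kappa$. Then the following statements hold:
\begin{enumerate}
\item No subalgebra of $A$ lies within one block of a congruence generated by
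fewer than $\kappa$ pairs.
\item $A$ has at least $\kappa$ basic operations.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\theta$ be generated by fewer than $\kappa$ pairs. The lattice
$\Con(A/\theta)$ is isomorphic to the filter of $\Con A$ above $\theta$, so it
is diffuse by Lemma~\ref{L:Filter}. By Theorem~\ref{T:NoFix}, $A/\theta$ has no
one-element subalgebra.

The image in $A/\theta$ of a subalgebra of $A$ is a subalgebra, so (1) follows.
For (2), pick $o\in A$ and let $\theta$ be generated by the pairs
$\seq{o,f(o,\dots,o)}$, where $f$ ranges over the basic operations. Then
$\set{o/\theta}$ is a subalgebra of $A/\theta$. So there are at least $\kappa$
such pairs.
\end{proof}

A lattice with $\kappa$ compact elements is the congruence lattice of an algebra
with $\kappa$ operations; see \cite{GS}, or Corollary~\ref{C:Growing} below.
This gives the answer to (Q1).

\begin{corollary}\label{C:Exact}
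The least number of operations of an algebra with congruence lattice isomorphic
to $L_\kappa$ is exactly $\kappa$. In particular, $L_{\aleph_0}$ is the
congruence lattice of an algebra of countable similarity type, but not of any
algebra of finite similarity type.
\end{corollary}

The answer to (Q2) is negative for $L_1=L_{\aleph_0}$ and every $L_0$ with
compact unit, by the following result.

\begin{corollary}\label{C:NoArrow}
Let $A_0$ and $A_1$ be algebras of the same similarity type. If $\Conc A_0$ has
a largest element and $\Con A_1\cong L_{\aleph_0}$, then there is no
homomorphism from $A_0$ to $A_1$. In particular, no embedding of the two-element
\jz-semilattice into the semilattice of compact elements of $L_{\aleph_0}$ has a
lifting in a single similarity type.
\end{corollary}

\begin{proof}
The congruence $A_0\times A_0$ is generated by finitely many pairs. Their images
under a homomorphism $f\colon A_0\to A_1$ would generate a congruence of $A_1$
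that collapses the subalgebra $f(A_0)$. This contradicts
Theorem~\ref{T:Main}(1).
\end{proof}

\section{Inserting two copies between generators}\label{S:Core}

We turn to the positive results. As we want to handle homomorphisms that are not
one-to-one, we allow an element of a semilattice to have several names.

\begin{definition}\label{D:Weighted}
A \emph{weighted set} is a surjective map $w\colon\Lambda\to S$, where $S$ is a
\jzu-semilattice. The elements of $\Lambda$ are called \emph{labels}. A
\emph{morphism} from $w\colon\Lambda\to S$ to $w'\colon\Lambda'\to S'$ is a pair
$\seq{f,\varphi}$, where $f\colon\Lambda\to\Lambda'$ is one-to-one,
$\varphi\colon S\to S'$ is a \jzu-homomorphism, and $w'\circ f=\varphi\circ w$.
\end{definition}

We fix a weighted set $w\colon\Lambda\to S$. We shall construct sets
$T_0\subseteq T_1\subseteq\cdots$, whose elements are of three disjoint kinds:
labels, \emph{parameters}, and formal \emph{products} $y\cdot x$. Labels and
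parameters are the \emph{generators}. We put $w(p)=1$ for every parameter $p$,
and we define a distance on generators by
\[
\bv{g}{g'}_G=\begin{cases}0,&\text{if }g=g',\\
w(g)\vee w(g'),&\text{otherwise}.\end{cases}
\]
Each $T_n$ will carry Boolean values $\bv{x}{y}\in S$, a map $r\colon T_n\to S$,
and a partial map $\pi$ from $T_n$ to the set of parameters in $T_n$, such that
$r(y)=1$ whenever $\pi(y)$ is undefined. These data will satisfy the following
conditions:
\begin{itemize}
\item[(H1)] The Boolean values form a distance on $T_n$, which agrees with
$\bv{{}_-}{{}_-}_G$ on generators.
\item[(H2)] For all $y\in T_n$ and every parameter $p\in T_n$, the value
$\bv{y}{p}$ is $r(y)$ if $\pi(y)=p$, and $1$ otherwise.
\item[(H3)] For all $y,y'\in T_n$, either $\pi(y)$ and $\pi(y')$ are both
defined and equal, or $\bv{y}{y'}=1$, or $r(y)\vee r(y')=1$.
\end{itemize}
We start with $T_0=\Lambda$, with the distance $\bv{{}_-}{{}_-}_G$, with $\pi$
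nowhere defined, and with $r$ constantly equal to $1$. From now on until
Lemma~\ref{L:Propagate}, we assume that $T_n$ has been constructed and satisfies
(H1)--(H3).

\begin{definition}\label{D:Task}
A \emph{task} over $T_n$ is a quadruple $\tau=\seq{a,b,c,d}$ of elements of
$T_n$ such that $c$ is a label, $d$ is a generator, and $\bv{a}{b}=\bv{c}{d}$.
With each task $\tau$ we associate two distinct symbols $p_\tau$ and $q_\tau$,
its \emph{parameters}. The set $T_{n+1}$ consists of all labels, all parameters
of tasks over $T_n$, and all products $y\cdot x$ with $x,y\in T_n$.
\end{definition}

Whenever a task $\tau$ is mentioned, its entries are denoted by $a$, $b$, $c$,
$d$. The \emph{core} $K$ of $T_{n+1}$ consists of the generators in $T_{n+1}$
and the products $p\cdot x$, where $p,x\in T_n$ and $p$ is a parameter. Every
$s\in K$ has an \emph{anchor} $s^*$, which is a generator, and a \emph{depth}
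$e(s)\in S$:
\begin{align*}
g^*&=g,&e(g)&=0&&\text{for a generator }g,\\
(p_\tau\cdot x)^*&=c,&e(p_\tau\cdot x)&=\bv{x}{a},\\
(q_\tau\cdot x)^*&=d,&e(q_\tau\cdot x)&=\bv{x}{b}.
\end{align*}
For $s,t\in K$, we put
\begin{equation}\label{Eq:Core}
\bv{s}{t}_K=\begin{cases}
\bv{x}{x'},&\text{if }s=p\cdot x\text{ and }t=p\cdot x',\\
\bv{x}{b}\vee\bv{a}{x'},&\text{if }\set{s,t}=\set{p_\tau\cdot x,q_\tau\cdot x'},\\
e(s)\vee\bv{s^*}{t^*}_G\vee e(t),&\text{in all other cases}.
\end{cases}
\end{equation}
Thus two copies of $T_n$ run in series from $c$ to $d$: the point
$p_\tau\cdot a$ sits at $c$, the point $p_\tau\cdot b$ at $q_\tau\cdot a$, and
the point $q_\tau\cdot b$ at $d$. The distances from a point of either copy to
$c$ and to $d$ are comparable. This is the doubling condition of
\cite[Section~8]{We}, and it is the reason why anchors exist.

\begin{lemma}\label{L:Core}
Formula \eqref{Eq:Core} defines a distance on $K$.
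\end{lemma}

\begin{proof}
Only the triangular inequality needs a proof. It amounts to the transitivity,
for each $\gamma\in S$, of the relation $\bv{s}{t}_K\leq\gamma$, which we denote
by $s\approx t$. Write $x\equiv x'$ for $\bv{x}{x'}\leq\gamma$ on $T_n$. Say
that $s\in K$ is \emph{shallow} if $e(s)\leq\gamma$. We claim that for shallow
$s$,
\begin{equation}\label{Eq:Shallow}
s\approx t\quad\Longleftrightarrow\quad
t\text{ is shallow and }\bv{s^*}{t^*}_G\leq\gamma.
\end{equation}
This is clear in the first and third cases of \eqref{Eq:Core}. In the second
case, suppose for example that $s=p_\tau\cdot x$ and $t=q_\tau\cdot x'$. Then
$x\equiv a$. So $s\approx t$ holds if and only if $a\equiv b$ and $x'\equiv b$.
As $\bv{a}{b}=\bv{c}{d}$, this is the right hand side of \eqref{Eq:Shallow}. The
case where $s=q_\tau\cdot x'$ is symmetric.

Hence $\approx$ is transitive on shallow elements, and it never relates a
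shallow element to one that is not shallow. Two elements that are not shallow
can be related only through the first two cases of \eqref{Eq:Core}, thus within
the two copies attached to a single task $\tau$. On these two copies, $\approx$
is an equivalence relation: its blocks are those of $\equiv$ in each copy,
except that the block of $p_\tau\cdot b$ is merged with the block of
$q_\tau\cdot a$.
\end{proof}

\section{Extending the distance to all products}\label{S:Extend}

We define $\pi$ and $r$ on $T_{n+1}$ by the following rules:
\begin{itemize}
\item If $p$ is a parameter, then $\pi(p)=p$ and $r(p)=0$.
\item If $\pi(y)=q_\tau$ and the last entry $d$ of $\tau$ is a parameter, then
$\pi(y\cdot x)=d$ and $r(y\cdot x)=r(y)\vee\bv{x}{b}$.
\item For every other element, $\pi$ is undefined and $r$ takes the value $1$.
\end{itemize}
Next, we define the \emph{shadow} $\overline{s}\in K$ and the \emph{height}
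$h(s)\in S$ of an element $s\in T_{n+1}$. For a generator, $\overline{s}=s$ and
$h(s)=0$. For a product $s=y\cdot x$, we put $h(s)=r(y)$ and
$\overline{s}=\pi(y)\cdot x$; the shadow is undefined if $\pi(y)$ is, and then
$h(s)=1$. There are two candidates for the distance between $s$ and $t$:
\begin{align*}
\bv{s}{t}^{\times}&=\begin{cases}
\bv{y}{y'}\vee\bv{x}{x'},&\text{if }s=y\cdot x\text{ and }t=y'\cdot x',\\
1,&\text{if }s\text{ or }t\text{ is a generator};\end{cases}\\
\bv{s}{t}^{\downarrow}&=\begin{cases}
h(s)\vee\bv{\overline{s}}{\overline{t}}_K\vee h(t),&\text{if both shadows are defined},\\
1,&\text{otherwise}.\end{cases}
\end{align*}

\begin{lemma}\label{L:Comparable}
The elements $\bv{s}{t}^{\times}$ and $\bv{s}{t}^{\downarrow}$ are comparable,
for all $s,t\in T_{n+1}$.
\end{lemma}

\begin{proof}
We may assume that $s=y\cdot x$ and $t=y'\cdot x'$. Suppose that
$\pi(y)=\pi(y')$. Then $\bv{y}{y'}\leq r(y)\vee r(y')$ by (H1) and (H2), while
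$\bv{\overline{s}}{\overline{t}}_K=\bv{x}{x'}$. Hence
$\bv{s}{t}^{\times}\leq\bv{s}{t}^{\downarrow}$. In the two remaining cases of
(H3), one of the candidates is equal to $1$.
\end{proof}

So we may put
\begin{equation}\label{Eq:Min}
\bv{s}{t}=\min\set{\bv{s}{t}^{\times},\bv{s}{t}^{\downarrow}},
\qquad\text{for all }s,t\in T_{n+1}.
\end{equation}
The rules above do not depend on $n$, and they refer only to values taken on
$T_n$. By induction, $T_n\subseteq T_{n+1}$, and the maps just defined extend
those already given on $T_n$.

\begin{lemma}\label{L:Triangle}
The set $T_{n+1}$ satisfies \textup{(H1)}.
\end{lemma}

\begin{proof}
Again, only the triangular inequality needs a proof. Fix $\gamma<1$ in $S$, and
write $s\approx t$ for $\bv{s}{t}\leq\gamma$. By \eqref{Eq:Min}, this holds if
and only if one of the two candidates lies below $\gamma$. Say that $s$ is
\emph{low} if $h(s)\leq\gamma$. Low elements have shadows, and generators are
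low.

We claim that if $s$ is low and $s\approx t$, then
$\bv{s}{t}^{\downarrow}\leq\gamma$. We may assume that
$\bv{s}{t}^{\times}\leq\gamma$, so that $s=y\cdot x$ and $t=y'\cdot x'$. Put
$p=\pi(y)$. Then
\[
\bv{y'}{p}\leq\bv{y'}{y}\vee r(y)\leq\gamma<1.
\]
By (H2), $\pi(y')=p$ and $r(y')\leq\gamma$. Furthermore,
$\bv{\overline{s}}{\overline{t}}_K=\bv{x}{x'}\leq\gamma$. This proves the claim.

Hence a low element is related only to low elements, and on these $s\approx t$
means that $\bv{\overline{s}}{\overline{t}}_K\leq\gamma$. This relation is
transitive by Lemma~\ref{L:Core}. The other elements are products, and on these
$s\approx t$ means that $\bv{s}{t}^{\times}\leq\gamma$. This relation is
transitive by (H1) for $T_n$.
\end{proof}

\begin{lemma}\label{L:Propagate}
The set $T_{n+1}$ satisfies \textup{(H2)} and \textup{(H3)}.
\end{lemma}

\begin{proof}
The anchor of $p_\tau\cdot x$ is always a label. Hence, for $s\in T_{n+1}$ and a
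parameter $p$, the equality $\pi(s)=p$ holds if and only if $\overline{s}$ is
defined and has anchor $p$. In that case $r(s)=h(s)\vee e(\overline{s})$, and
$\overline{s}$ is either $p$ or of the form $q_\tau\cdot x$.

If $\overline{s}$ is undefined, then $\bv{s}{p}=1$. Otherwise,
\[
\bv{s}{p}=h(s)\vee e(\overline{s})\vee\bv{\overline{s}^{\,*}}{p}_G,
\]
which is $r(s)$ if $\pi(s)=p$, and $1$ otherwise. This proves (H2).

For (H3), let $s,t\in T_{n+1}$. We may assume that $\pi(s)$ and $\pi(t)$ are
defined and distinct. The two shadows have distinct anchors, and neither has the
form $p_\tau\cdot x$. So the third case of \eqref{Eq:Core} applies to them, and
$\bv{s}{t}^{\downarrow}\geq\bv{\pi(s)}{\pi(t)}_G=1$. If $s$ or $t$ is a
generator, then $\bv{s}{t}=1$. Now let $s=y\cdot x$ and $t=y'\cdot x'$. Then
$\pi(y)$ and $\pi(y')$ are defined and distinct. By (H3) for $T_n$, either
$\bv{y}{y'}=1$, and then $\bv{s}{t}=1$, or $r(y)\vee r(y')=1$, and then
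$r(s)\vee r(t)=1$.
\end{proof}

This completes the induction. The union $T=\bigcup_{n<\omega}T_n$ is a groupoid
under the formal product, and it carries an $S$-valued distance. By
\eqref{Eq:Min},
\begin{equation}\label{Eq:Nonexp}
\bv{y\cdot x}{y'\cdot x'}\leq\bv{y}{y'}\vee\bv{x}{x'},
\qquad\text{for all }x,x',y,y'\in T.
\end{equation}
Furthermore, every task $\tau$ satisfies
\begin{equation}\label{Eq:Series}
\bv{c}{p_\tau\cdot a}=\bv{p_\tau\cdot b}{q_\tau\cdot a}=\bv{q_\tau\cdot b}{d}=0.
\end{equation}

\section{A functorial representation by groupoids}\label{S:Functor}

For an ideal $I$ of $S$, put $\theta_I=\setm{\seq{s,t}\in T\times T}{\bv{s}{t}\in I}$.
By \eqref{Eq:Nonexp}, this is a congruence of $T$. We write $\theta_0$ for
$\theta_{\set{0}}$.

\begin{proposition}\label{P:Con}
The map $I\mapsto\theta_I$ is an isomorphism from the ideal lattice of $S$ onto
the lattice of all congruences of $T$ that contain $\theta_0$.
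\end{proposition}

\begin{proof}
Fix a label $o$ with $w(o)=0$. Then $\bv{o}{g}=w(g)$ for every generator $g$. As
$w$ is surjective, our map is an order-embedding. Now let $\theta$ be a
congruence of $T$ containing $\theta_0$, and put
\[
I=\setm{\bv{a}{b}}{\seq{a,b}\in\theta}.
\]
We shall prove that $I$ is an ideal and that $\theta=\theta_I$. We first observe
that
\begin{equation}\label{Eq:Transfer}
\bv{c}{d}\in I\text{ implies that }\seq{c,d}\in\theta,
\quad\text{for every label }c\text{ and every generator }d.
\end{equation}
Indeed, there is a task $\tau=\seq{a,b,c,d}$ with $\seq{a,b}\in\theta$. By
\eqref{Eq:Series}, the elements $c$, $p_\tau\cdot a$, $p_\tau\cdot b$,
$q_\tau\cdot a$, $q_\tau\cdot b$, $d$ are all congruent modulo $\theta$. In
particular, a generator $g$ is congruent to $o$ if and only if $w(g)\in I$.

Let $\lambda$ and $\mu$ be labels. If $w(\lambda)<w(\mu)\in I$, then
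$\bv{\lambda}{\mu}=w(\mu)$. By \eqref{Eq:Transfer}, both $\seq{\lambda,\mu}$ and
$\seq{o,\mu}$ belong to $\theta$, so $w(\lambda)\in I$. If
$w(\lambda),w(\mu)\in I$, then $\seq{\lambda\cdot\mu,o\cdot o}\in\theta$. These
two products have no shadows, so their distance is $w(\lambda)\vee w(\mu)$,
which therefore belongs to $I$. Hence $I$ is an ideal. Clearly,
$\theta\subseteq\theta_I$.

Suppose that $1\in I$. Then all generators belong to $o/\theta$. For the task
$\tau=\seq{o,o,o,o}$, we get
$o\cdot o\mathrel{\theta}p_\tau\cdot o\mathrel{\theta}o$. So $o/\theta$ is a
subgroupoid containing all generators, and thus $\theta=T\times T=\theta_I$.

Now suppose that $1\notin I$. We prove, by induction on $n$, that
$\bv{s}{t}\in I$ implies that $\seq{s,t}\in\theta$, for all $s,t\in T_n$. This
holds if $s$ and $t$ are generators, because either they are equal or both are
congruent to $o$. In particular, it holds for $n=0$. Let $s,t\in T_{n+1}$ with
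$\bv{s}{t}\in I$.

If $\bv{s}{t}^{\times}\in I$, then $s$ and $t$ are products, and we apply the
induction hypothesis to their factors. Otherwise $\bv{s}{t}^{\downarrow}\in I$,
so both shadows are defined. If $s=y\cdot x$, then
$\bv{y}{\pi(y)}=h(s)\in I$, and the induction hypothesis gives
$\seq{s,\overline{s}}\in\theta$. The same holds for $t$. It remains to prove
that $\overline{s}$ and $\overline{t}$ are congruent, knowing that
$\bv{\overline{s}}{\overline{t}}_K\in I$. We follow the three cases of
\eqref{Eq:Core}. In the first case, the induction hypothesis applies directly.
In the second case, together with \eqref{Eq:Series}, it gives
\[
p_\tau\cdot x\mathrel{\theta}p_\tau\cdot b\mathrel{\theta}
q_\tau\cdot a\mathrel{\theta}q_\tau\cdot x'.
\]
In the third case, it shows in the same way that each shadow is congruent to its
anchor. The anchors are generators whose distance belongs to $I$, so they are
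congruent.
\end{proof}

We denote by $\Gamma(w)$ the groupoid $T/\theta_0$. It inherits the distance of
$T$, and it has at most $|\Lambda|+\aleph_0$ elements. Here is our main positive
result.

\begin{theorem}\label{T:Functor}
The assignment $w\mapsto\Gamma(w)$ extends to a functor from weighted sets to
groupoids. For each weighted set $w\colon\Lambda\to S$, there is an isomorphism
from $\Conc\Gamma(w)$ onto $S$ that sends $\Theta(x,y)$ to $\bv{x}{y}$, and this
isomorphism is natural in $w$. Furthermore, if $\varphi^{-1}\set{0}=\set{0}$,
then $\Gamma(f,\varphi)$ is an embedding.
\end{theorem}

\begin{proof}
The isomorphism is given by Proposition~\ref{P:Con}. Let $\seq{f,\varphi}$ be a
morphism from $w$ to $w'$, and denote by $T'_n$ the sets constructed from $w'$.
We extend $f$ to maps $T_n\to T'_n$ by the rules
\[
f(p_\tau)=p_{f\tau},\qquad f(q_\tau)=q_{f\tau},\qquad
f(y\cdot x)=f(y)\cdot f(x),
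\]
where $f\tau$ is obtained by applying $f$ to the entries of $\tau$. We claim that
these maps are well defined and one-to-one, that $\pi(f(s))$ is defined exactly
when $\pi(s)$ is, in which case it equals $f(\pi(s))$, and that
\begin{equation}\label{Eq:Natural}
r(f(s))=\varphi(r(s))\quad\text{and}\quad
\bv{f(s)}{f(t)}=\varphi(\bv{s}{t}).
\end{equation}

The claim holds on $T_0$, because $f$ is one-to-one on labels. Suppose that it
holds on $T_n$. Then $f$ sends tasks over $T_n$ to tasks over $T'_n$, so its
extension to $T_{n+1}$ is well defined and one-to-one. The case distinctions in
Sections~\ref{S:Core} and~\ref{S:Extend} involve only the kinds of elements,
equalities between elements, and the map $\pi$. So the same case applies before
and after $f$. In each case, depths, heights, the values of $r$, and the two
candidates are joins of $0$, $1$, weights, and values already defined on $T_n$.
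Hence they are all preserved by $\varphi$. Finally, $\varphi$ preserves the
minimum in \eqref{Eq:Min}, since the two candidates are comparable. This proves
the claim.

By \eqref{Eq:Natural}, $f$ induces a homomorphism
$\Gamma(f,\varphi)\colon\Gamma(w)\to\Gamma(w')$, which is one-to-one if
$\varphi^{-1}\set{0}=\set{0}$. Identities and composition are obviously
preserved. Naturality is the second equation of \eqref{Eq:Natural}.
\end{proof}

\section{Liftings of diagrams}\label{S:Diagrams}

Every \jzu-semilattice $S$ gives the weighted set $\mathrm{id}\colon S\to S$,
and every embedding $\varphi$ gives the morphism $\seq{\varphi,\varphi}$. So we
obtain the answer to the question of Gillibert and Wehrung.

\begin{corollary}\label{C:Functor}
There is a functor $\Gamma$, from \jzu-semilattices with \jzu-embeddings to
groupoids with embeddings, such that $\Conc\circ\,\Gamma$ is naturally
isomorphic to the identity.
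\end{corollary}

The next result shows how far one can go beyond embeddings.

\begin{corollary}\label{C:Categories}
For a small category $\cC$, the following statements are equivalent:
\begin{enumerate}
\item Every $\cC$-indexed diagram of \jzu-semilattices and \jzu-homomorphisms
has a lifting by groupoids.
\item Every such diagram has a lifting in some similarity type.
\item Every arrow of $\cC$ is a monomorphism.
\end{enumerate}
In particular, \textup{(1)} holds whenever $\cC$ is a poset or a group.
\end{corollary}

\begin{proof}
Assume (3), and consider a diagram with objects $S_i$ and arrows $\varphi_u$.
Let $\Lambda_i$ be the set of all pairs $\seq{u,\alpha}$, where
$u\colon j\to i$ is an arrow of $\cC$ and $\alpha\in S_j$. Put
$w_i(u,\alpha)=\varphi_u(\alpha)$. An arrow $v\colon i\to k$ induces the map
$\seq{u,\alpha}\mapsto\seq{vu,\alpha}$ from $\Lambda_i$ to $\Lambda_k$, which is
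one-to-one because $v$ is a monomorphism. So we have a $\cC$-indexed diagram of
weighted sets, and (1) follows from Theorem~\ref{T:Functor}.

It is trivial that (1) implies (2). Assume (2), and let $vu=vu'$, where
$u,u'\colon j\to i$. For each object $k$, let $S_k$ be the semilattice of all
finite sets of arrows from $j$ to $k$, with a new unit added. Arrows of $\cC$
act on these semilattices by composition. Let $\vec A$ be a lifting of this
diagram. As $\varphi_v$ sends only $0$ to $0$, the homomorphism $\vec A(v)$ is
one-to-one. Hence $\vec A(u)=\vec A(u')$, and so $\varphi_u=\varphi_{u'}$.
Evaluating at $\set{\mathrm{id}_j}$, we get $u=u'$.
\end{proof}

Without units, Corollary~\ref{C:NoArrow} forces us to let the similarity type
vary. The following result needs no assumption beyond ZFC.

\begin{corollary}\label{C:Growing}
Let $\seq{S_i,\varphi_{i,j}\mid i\leq j\text{ in }P}$ be a diagram of
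\jz-semilattices and \jz-homomorphisms, indexed by an arbitrary poset $P$. Then
it is lifted by a diagram $\seq{U_i,g_{i,j}\mid i\leq j\text{ in }P}$ of unary
algebras, in the following sense: for $i\leq j$, the similarity type $\Sigma_i$
of $U_i$ is contained in $\Sigma_j$, and $g_{i,j}$ is a $\Sigma_i$-homomorphism.
Furthermore, $|\Sigma_i|\leq\aleph_0+\sum_{j\leq i}|S_j|$ for all $i\in P$.
\end{corollary}

\begin{proof}
Add a new unit $1$ to each $S_i$, and extend the maps $\varphi_{i,j}$
accordingly. Let $\Lambda_i$ consist of one label $o$ of weight $0$, the same for
all $i$, together with the pairs $\seq{j,\alpha}$, of weight
$\varphi_{j,i}(\alpha)$, for $j\leq i$ and $\alpha\in S_j\cup\set{1}$. With the
inclusion maps, this is a diagram of weighted sets. Theorem~\ref{T:Functor}
gives groupoids $G_i$ and homomorphisms $g_{i,j}$ that preserve (the block of)
$o$. Put
\[
U_i=\setm{x\in G_i}{\bv{o}{x}\in S_i}.
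\]
Then $g_{i,j}(U_i)\subseteq U_j$, and the distances between elements of $U_i$
are exactly the elements of $S_i$.

Let $\Sigma_i$ be the set of all triples $\seq{j,t,\vec u}$, where $j\leq i$,
$t$ is a groupoid term, $\vec u$ is a tuple from $G_j$, and $t(o,\vec u)\in U_j$.
Interpret this symbol on $U_i$ as the map $x\mapsto t(x,g_{j,i}(\vec u))$. This
map sends $o$ into $U_i$ and does not increase distances, so it preserves $U_i$.
The maps $g_{i,j}$ are $\Sigma_i$-homomorphisms, and the bound on $|\Sigma_i|$
is clear.

Let $Z$ be a finite set of pairs from $U_i$, and let $\alpha\in S_i$ be the join
of their distances. The congruence of $U_i$ generated by $Z$ identifies only
elements at distance at most $\alpha$. Conversely, let $x,y\in U_i$ with
$\bv{x}{y}\leq\alpha$. By Theorem~\ref{T:Functor}, $x$ and $y$ are joined by a
$Z$-chain in $G_i$, and this chain stays within $U_i$. If
$\set{t(a,\vec u),t(b,\vec u)}$ is one of its steps, with $\seq{a,b}\in Z$, then
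$\bv{t(o,\vec u)}{t(a,\vec u)}\leq\bv{o}{a}\in S_i$, so
$\seq{i,t,\vec u}\in\Sigma_i$. Hence we have a $Z$-chain of the unary algebra
$U_i$. Therefore $\Theta(x,y)\mapsto\bv{x}{y}$ extends to an isomorphism from
$\Conc U_i$ onto $S_i$. It is natural by \eqref{Eq:Natural}.
\end{proof}

\section{Concluding remarks}\label{S:Conclusion}

\subsection{The role of the unit}
The lattice $L_\kappa$ requires $\kappa$ operations. After a new compact unit is
added to it, one binary operation suffices, by \cite{La82} or by
Theorem~\ref{T:Functor}. In $L_\kappa$, any finite set of parameters lies in a
block of a compact congruence that has a tripod over it, and Lemma~\ref{L:TC}
then makes the choice of parameters irrelevant to Boolean values. With a unit,
parameters can be placed too far apart for this to happen.

\subsection{The term condition is not enough}
An infinite-dimensional vector space over a finite field satisfies the
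conclusion of Lemma~\ref{L:TC}, although it has finite similarity type and a
one-element subalgebra. In a vector space, chains of two steps always suffice,
and every point can be translated to $0$. Thus Lemma~\ref{L:Deep} fails there.
Its proof uses (T2) in an essentially non-modular way: for $\eps\neq0$, the
elements $\beta_0$, $\beta_0\vee\eps$, and $\beta_1$ generate a pentagon. We do
not know whether a modular lattice can require exactly $\aleph_0$ operations.

\subsection{Remaining cases}
Our results do not decide whether the congruence lattice of every algebra of
finite similarity type is that of a groupoid. Nor do they decide whether every
\jz-homomorphism between semilattices with unit has a lifting in a single
similarity type, when that homomorphism does not preserve the unit.

\end{document}
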